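\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ffi}{\varphi}
\newcommand{\tmix}{t_{\rm mix}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\begin{document}
\title{Sharp Thermalization Estimates and Cutoff\\ for Fermionic Quantum Walkers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

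\begin{abstract}
We study how fast fermionic quantum walkers on a finite sample thermalize when they exchange particles with a quasifree reservoir, in the model of Hamza and Joye. For a reservoir without correlations, we determine the trace distance to equilibrium, maximized over all many-body initial states, up to universal constants. The estimate is uniform in the size and dynamics of the sample, the coupling, the density and the time, and it involves only the singular values of a one-particle contraction. When this contraction is small in norm, we show that the worst distance equals, up to a uniformly small error, that of the full or the empty sample, which is explicit. Exact equality is false in general. For correlated reservoirs we prove dimension-free bounds without any decay assumption, and matching bounds under mild hypotheses. As an application we obtain a sufficient condition for cutoff, and we show that the shift is, to leading order, the walk that thermalizes fastest.
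\end{abstract}

\section{Introduction}

A quantum walk describes a particle that moves on a graph by repeated application of a unitary operator. Hamza and Joye \cite{HJ} began the statistical mechanics of such walks, by letting fermionic walkers on a sample of $d$ sites exchange particles with an infinite quasifree reservoir. Their main result concerns a reservoir of density $\sigma$ without correlations. If a certain $d\times d$ contraction $M$ has no eigenvalue on the unit circle, the one- and two-body reduced density matrices of the sample converge to $\sigma$ and $\sigma^2$. Raqu\'epas \cite{R} proved that the whole state of the sample converges, exponentially fast, for even initial states and reservoirs with summable correlations. Andr\'eys, Joye and Raqu\'epas \cite{AJR} extended the analysis to non-equilibrium steady states and their currents. In these works the sample is fixed: convergence is proved for each monomial, and it holds in norm because the dimension is finite. They do not determine the time at which a large sample is thermalized.

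This question has been considered for quasifree Markov semigroups. Upper bounds with prefactors that grow with the number of modes are given in \cite{TPK,BDP,MRSCT}. An abrupt passage to equilibrium, or cutoff, was exhibited for certain product channels in \cite{KRW}. Vernier \cite{Ve} computed it for two fermionic chains, using a family of factorized initial states that numerical evidence suggests are the slowest. The difficulty is to control arbitrary initial states, which may be entangled and far from quasifree.

Our results are as follows. Let $D(t)$ be the trace distance to equilibrium at time $t$, maximized over all initial states of the sample. For a reservoir without correlations, let $T(t)$ be the distance obtained from the full sample if $\sigma\le1/2$, and from the empty one otherwise. It is the total variation distance between two products of Bernoulli laws, read off the singular values of $M^t$. Theorems \ref{main} and \ref{profile} state that
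\[
D(t)\asymp T(t)+\|M^t\|,\qquad\text{and}\qquad D(t)=T(t)+o(1)\quad\text{as }\|M^t\|\to0,
\]
where the constants and the $o(1)$ depend on no parameter of the model. For even initial states the term $\|M^t\|$ disappears. One might expect the full or the empty sample to be exactly the slowest even state, but Proposition \ref{counter} disproves this. For fixed $\sigma\in(0,1)$ the relevant quantity is the Schatten norm $\|M^t\|_4$, and $D(t)$ follows an error function profile, whatever the walk.

Section \ref{seccorr} treats correlated reservoirs. Theorem \ref{corr} gives $D(t)\le C\|M^t\|_2$ with no evenness or summability assumption, and it gives the exact order of $D(t)$ under mild hypotheses. Corollary \ref{cutoff} locates the thermalization time. It is at least of order $d\ln d$ for every walk, and the shift attains the best possible constant, with cutoff.

Several tools come from elsewhere. Inequality (\ref{LB}) and its proof are, up to the insertion of weights, due to Leone and Bittel \cite{LB}. The suppression of odd observables by anticommuting copies is the mechanism of \cite{KZE}. The use of anticommutators of odd operators in Lemma \ref{mix} follows Christiansen \cite{C} and Visconti \cite{Vi}, and the reduction of fluctuations by conditioning is familiar from de Finetti theorems, see e.g.\ \cite{BH}. The passage to a Gaussian limit is in the spirit of \cite{FY}, and Lemma \ref{gauss} rests on Frenkel's integral formula \cite{F,HT}.

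\subsection{Notation}

The letters $c,C$ denote positive constants, universal unless otherwise stated, and $x\asymp y$ means $cy\le x\le Cy$. We write $\|\cdot\|_p$ for Schatten norms, $\|\cdot\|=\|\cdot\|_\infty$, and $\delta(\mu,\nu)=\frac12\|\mu-\nu\|_1$. States are identified with their density matrices.

The one-particle spaces are $\cH_s=\C^d$ for the sample, with basis $e_0,\dots,e_{d-1}$, and $\cH_r=\ell^2(\Z)$ for the reservoir, with basis $\Psi_j$. The corresponding fermionic operators are $a^\#$ and $b^\#$, and $N_s$ is the number operator of the sample. On any CAR algebra, $\ffi(f)$ is the sum of the creation and annihilation operators of $f$. It is real linear in $f$, and $\{\ffi(f),\ffi(g)\}=2\,{\rm Re}\langle f|g\rangle$.

A state is \emph{even} if it vanishes on odd monomials, and \emph{quasifree} if moreover it obeys Wick's rule. Every state has the same two-point function as some quasifree state. A quasifree state $\gamma$ of the sample is determined by its density $Q_{ij}=\gamma(a_j^*a_i)$ and its antisymmetric pairing matrix $Z_{ij}=\gamma(a_ja_i)$, subject to
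\begin{equation}\label{gen}
0\le R=\begin{pmatrix}Q&Z\\ Z^*&1-\overline Q\end{pmatrix}\le1,\qquad\text{which implies}\qquad ZZ^*\le Q(1-Q).
\end{equation}
When $Z=0$ we write $\gamma=\omega_Q$. Thus $\omega_0$, $\omega_1$ and $\omega_{1/2}$ are the empty, full and tracial states.

\subsection{The Dynamics}

As in \cite{HJ}, one time step acts on the ordinary tensor product of the two Fock spaces by
\[
U=(\Gamma(S)\otimes\Gamma(W))\,K,\qquad K=\exp[-i\alpha(b_0^*\otimes a_0+b_0\otimes a_0^*)].
\]
Here $S\Psi_j=\Psi_{j-1}$, $W$ is any unitary on $\cH_s$, and $\alpha$ is real. We set
\[
M=W\big(1+(\cos\alpha-1)|e_0\rangle\langle e_0|\big),\qquad
J_tf=i\sin\alpha\sum_{r=0}^{t-1}\langle We_0|M^{*r}f\rangle\,\Psi_{-r}.
\]
Then $J_t^*J_t=1-M^tM^{*t}$. If $e_0$ is cyclic for $W$ and $|\cos\alpha|<1$, then $M^t\to0$ by \cite[Lemma 4.11]{HJ}. Whenever $M^t\to0$, the maps $J_t$ converge to an isometry $J$.

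\subsection{The initial state}

The reservoir starts in $\omega_\Sigma$, where $0\le\Sigma\le1$ and $\Sigma_{jk}=\sigma(k-j)$. The sample starts in an arbitrary state $\rho$, and its state at time $t$ is $\rho_t(X)=(\omega_\Sigma\otimes\rho)(U^{*t}(1\otimes X)U^t)$. We put $\rho_\infty=\omega_{J^*\Sigma J}$ if $M^t\to0$. If $\Sigma=\sigma$ is a scalar, we put $\rho_\infty=\omega_\sigma$ without any assumption on $M$. The quantities studied in this paper are
\[
D(t)=\sup_\rho\delta(\rho_t,\rho_\infty),\qquad D_e(t)=\sup_{\rho\ \rm even}\delta(\rho_t,\rho_\infty).
\]

\subsection{General properties}

Let $A$ be a contraction on $\cH_s$ and $0\le B\le1-AA^*$. Choose a map $J'$ from $\cH_s$ to an auxiliary space, and a density $\Sigma'$ on that space, with $J'^*J'=1-AA^*$ and $J'^*\Sigma'J'=B$. Let $\Lambda^*_{A,B}$ be the morphism $\ffi(f)\mapsto\ffi(J'f\oplus A^*f)$ followed by the conditional expectation $X_{\rm aux}X_s\mapsto\omega_{\Sigma'}(X_{\rm aux})X_s$. This map is positive and unital, it preserves parity, and by Wick's rule it depends only on $A$ and $B$. Its dual $\Lambda_{A,B}$ sends the quasifree state $(Q,Z)$ to the quasifree state $(B+AQA^*,AZA^T)$, and
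\begin{equation}\label{comp}
\Lambda_{A,B}\,\Lambda_{A',B'}=\Lambda_{AA',\,B+AB'A^*}.
\end{equation}

\begin{lem}\label{red}
Let $P=(-1)^{N_s}$. With the $Pa_j$ as annihilation operators of the sample, we have $\rho_t=\Lambda_{A,B}\,\rho$ for every state $\rho$, where $A=M^t$ and $B=J_t^*\Sigma J_t$.
\end{lem}
\begin{proof}
The operators $\tilde a_j=1\otimes Pa_j$ and $\tilde b_j=b_j\otimes P$ satisfy the CAR over $\cH_r\oplus\cH_s$, and $b_0^*\otimes a_0=\tilde b_0^*\tilde a_0$. In terms of these operators, conjugation by $U$ is therefore a Bogoliubov transformation. It sends $f\in\cH_s$ to $i\sin\alpha\langle We_0|f\rangle\Psi_0\oplus M^*f$, and $\Psi_j$ to $\Psi_{j+1}$ for $j\ge0$. Hence $U^{*t}\ffi(f)U^t=\ffi(S^{1-t}J_tf\oplus M^{*t}f)$. Since $\omega_\Sigma$ is even and translation invariant, neither the factors $P$ in $\tilde b_j$ nor the shift $S^{1-t}$ affect the expectation.
\end{proof}

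The substitution $a_j\to Pa_j$ is implemented by the unitary $(-1)^{N_s(N_s-1)/2}$, which fixes every $\omega_Q$ and preserves evenness. We make it once and for all.

The next lemma compares quasifree states. Its first part goes back to Powers and St\o rmer \cite{PS} and Araki \cite{A}.

\begin{lem}\label{qf}
i) The pullbacks of a quasifree state by two real linear isometries $V,V'$ defined on $\cH_s$ are at distance at most $C\|V-V'\|_2$. Consequently, quasifree states whose matrices (\ref{gen}) are $XX^*$ and $X'X'^*$ are at distance at most $C\|X-X'\|_2$, and
\begin{equation}\label{lip}
\delta(\omega_Q,\omega_{Q'})\le C\epsilon^{-1/2}\|Q-Q'\|_2\qquad\text{if }\ \epsilon\le Q'\le1-\epsilon .
\end{equation}
ii) If $h=h^*$, $\|h\|\le1$, $\tr(Q'h^2)\le1$ and $(Q-Q')h\ge0$, then
\[
\delta(\omega_Q,\omega_{Q'})\ge c\min\{1,\tr((Q-Q')h)\}.
\]
\end{lem}
\begin{proof}
i) We may assume that $\|V-V'\|_2$ is small. The real linear operator $V'V^T+(1-V'V'^T)(1-VV^T)$ differs from $1$ by at most $2\|V-V'\|_2$ in Hilbert--Schmidt norm. Its polar part has the form $e^h$, with $h$ antisymmetric of finite rank, $e^hV=V'$ and $\|h\|_2\le C\|V-V'\|_2$. This rotation is implemented by $e^{iH}$ with $H$ quadratic, so it moves the state by at most $\Var(H)^{1/2}$. By Wick's rule, $\Var(H)\le C\|h\|_2^2$.

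The state with matrix $XX^*$ is the pullback of a Fock vacuum by $f\mapsto\overline{X^*(f\oplus\bar f)}$, which gives the second claim. For (\ref{lip}), use $\|Q^{1/2}-Q'^{1/2}\|_2\le\epsilon^{-1/2}\|Q-Q'\|_2$ and the same bound for $1-Q$, $1-Q'$.

ii) Let $\eta=\tr((Q-Q')h)=\|(Q-Q')h\|_1$ and $Q_u=Q'+u(Q-Q')$. Put
\[
\chi(u)=\omega_{Q_u}(e^{ir\,d\Gamma(h)})=\det(1+Q_u(e^{irh}-1)).
\]
For small $r>0$,
\[
(\ln\chi)'(u)=\tr\big[(Q-Q')(e^{irh}-1)(1+Q_u(e^{irh}-1))^{-1}\big]=ir\eta\,(1+O(r)).
\]
The variance of $d\Gamma(h)$ in $\omega_{Q'}$ is at most $\tr(Q'h^2)\le 1$, so $|\chi(0)|\ge1-r^2/2$. Taking $r=c\min\{1,1/\eta\}$, we get $|\chi(1)-\chi(0)|\ge r\eta/2$.
\end{proof}

Arbitrary initial states are handled by the two lemmas below. Let $\Lambda=\Lambda_{A,B}$ and $Q_0=B+AA^*/2$, so that $\Lambda\omega_{1/2}=\omega_{Q_0}$. When $0<Q_0<1$, define
\[
F=A^*\big(4Q_0(1-Q_0)\big)^{-1/2}A .
\]
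Choose a real orthonormal basis $u_1,\dots,u_{2d}$ of $\cH_s$ made of eigenvectors of $F$, with eigenvalues $\kappa_1\ge\dots\ge\kappa_{2d}$. Then $\sum_a\kappa_a^2=2\tr F^2$. Put $\ffi_a=\ffi(u_a)$. For a set $I$ of indices, let $\ffi_I$ be the product of the $\ffi_a$, $a\in I$, in increasing order, and let $\kappa_I=\prod_{a\in I}\kappa_a$.

\begin{lem}\label{L2}
Every linear functional $\mu$ satisfies
\begin{equation}\label{KMS}
\|\Lambda\mu\|_1^2\le\sum_I\kappa_I|\mu(\ffi_I)|^2 .
\end{equation}
For every state $\rho$ and arbitrary weights $\kappa_a\ge0$,
\begin{equation}\label{LB}
\sum_{|I|\ \rm even}\kappa_I|\rho(\ffi_I)|^2\le\exp\Big(\frac12\sum_a\kappa_a^2\Big).
\end{equation}
In particular, $\|\Lambda\rho-\omega_{Q_0}\|_1^2\le e^{\tr F^2}-1$ if $\rho$ is even.
\end{lem}
\begin{proof}
Let $\omega=\omega_{Q_0}$ and $N=(4Q_0(1-Q_0))^{-1/4}$. Given a real orthonormal basis $(f_a)$, let $w_I$ be the Wick product, with respect to $\omega$, of the $\ffi(Nf_a)$, $a\in I$. We claim that the $w_I$ form an orthonormal basis for the scalar product $\tr(\omega^{1/2}X^*\omega^{1/2}Y)$. For one mode of density $q$, the operators $1$, $a+a^*$, $i(a^*-a)$ and the Wick product $2i(q-a^*a)$ of the last two are orthogonal. Their squared norms are $1,\ n,\ n,\ n^2$, with $n=\sqrt{4q(1-q)}$. Since $\omega$ is a product over the eigenmodes of $Q_0$, the claim holds for a basis adapted to these modes. It then holds for every $(f_a)$, because Wick products are multilinear and antisymmetric.

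By the singular value decomposition, we can choose $(f_a)$ with $A^*Nf_a=\kappa_a^{1/2}u_a$. The morphism defining $\Lambda^*$ sends $w_I$ to a Wick product for $\omega_{\Sigma'}\otimes\omega_{1/2}$. Expand it multilinearly. The conditional expectation kills every term containing an auxiliary field, so $\Lambda^*w_I=\kappa_I^{1/2}\ffi_I$. If $Y=\sum y_Iw_I$, then $\sum|y_I|^2\le\|Y\|^2$, and (\ref{KMS}) follows from the Cauchy--Schwarz inequality.

In (\ref{LB}) we may assume that $\rho$ is even. For even $|I|$ we have $i^{|I|}\rho(\ffi_I)^2=|\rho(\ffi_I)|^2$. The left side is thus $(\rho\otimes\rho)\big(\prod_a(1+i\kappa_a\ffi_a\otimes\ffi_a)\big)$, and the $a$th factor has norm $(1+\kappa_a^2)^{1/2}$. For the last claim take $\mu=\rho-\omega_{1/2}$.
\end{proof}

\begin{lem}\label{odd}
Let $Y$ be odd and self-adjoint. If $B=\sigma(1-AA^*)$, then $\|\Lambda^*Y\|\le\sqrt2\,\|A\|\|Y\|$. If $\epsilon\le Q_0\le1-\epsilon$, then $\|\Lambda^*Y\|\le\epsilon^{-1/2}\|A\|\|Y\|$. For all $B$ and every even state $\nu$, $\sup_\rho\delta(\Lambda\rho,\nu)\ge\|A\|/2$.
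\end{lem}
\begin{proof}
Consider first $\Lambda_k=\Lambda_{k^{-1/2},\,\sigma(1-1/k)}$, with $k\ge1$ an integer. In $\cH_s\otimes\C^k$, view the first copy of $\cH_s$ as the sample and put the others in the state $\omega_\sigma$. Take an orthonormal basis $o_1,\dots,o_k$ of $\C^k$ whose first coordinates all equal $k^{-1/2}$. Each isometry $f\mapsto f\otimes o_j$ realizes $\Lambda_k$. The images $Y_j$ of $Y$ anticommute, so $(\sum Y_j)^2=\sum Y_j^2$ and
\[
\|\Lambda_k^*Y\|\le k^{-1}\Big\|\sum_jY_j\Big\|\le k^{-1/2}\|Y\|.
\]
By (\ref{comp}), $\Lambda=\Lambda_{\sqrt kA,B'}\Lambda_k$ provided $B'=B-(k-1)\sigma AA^*$ lies between $0$ and $1-kAA^*$. We may assume $A\neq0$. In the first case the condition holds with $k=\lfloor\|A\|^{-2}\rfloor$. In the second it holds with $\sigma=1/2$ and $k=\lfloor2\epsilon\|A\|^{-2}\rfloor$, and there is nothing to prove if this $k$ is $0$.

Finally, take unit vectors with $A^*f=\|A\|u$, and $\rho=2^{-d}(1+\ffi(u))$. Then $(\Lambda\rho-\nu)(\ffi(f))=\|A\|$.
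\end{proof}

\section{Repeated Interaction System Case}\label{secris}

In this section and the next, $\Sigma=\sigma\in[0,1]$ is a scalar, so that $B=\sigma(1-AA^*)$. Put $\sigma_*=\min\{\sigma,1-\sigma\}$, let $g_1\ge\dots\ge g_d$ be the eigenvalues of $M^tM^{*t}$, and define
\[
T(t)=\delta\Big(\bigotimes_{i=1}^d{\rm Ber}\big(\sigma_*+(1-\sigma_*)g_i\big),\ {\rm Ber}(\sigma_*)^{\otimes d}\Big),
\]
where ${\rm Ber}(p)$ is the Bernoulli law. This is $\delta(\rho_t,\rho_\infty)$ for $\rho=\omega_1$ if $\sigma\le1/2$, and for $\rho=\omega_0$ otherwise. In particular $T\le D_e\le D$.

\begin{thm}\label{main}
With universal constants, for all $d,W,\alpha,\sigma$ and $t$,
\[
D_e(t)\asymp T(t)\asymp\min\Big\{1,\ \sum_{i\le1/\sigma_*}g_i+\Big(\frac1{\sigma_*}\sum_{i>1/\sigma_*}g_i^2\Big)^{1/2}\Big\},
\qquad D(t)\asymp T(t)+\|M^t\|.
\]
\end{thm}

\begin{rems}
i) For $\sigma\in\{0,1\}$ the second sum is absent, and $D_e(t)\asymp\min\{1,\|M^t\|_2^2\}$. For $\sigma\in(0,1)$, $D_e(t)$ is comparable to $\min\{1,\|M^t\|_4^2\}$, with constants depending only on $\sigma$.\\
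ii) In particular $D(t)\to0$ if and only if $M^t\to0$, which is the spectral hypothesis of \cite{HJ}.
\end{rems}

By (\ref{comp}), we may multiply $A=M^t$ on both sides by unitaries without changing $D$, $D_e$ or $T$. When $A$ is real, exchanging particles and holes replaces $\sigma$ by $1-\sigma$. In the proofs of this section and the next we therefore assume
\[
\sigma\le1/2,\qquad A=G^{1/2},\qquad G={\rm diag}(g_1,\dots,g_d).
\]
Then $Q_0=\sigma+(\frac12-\sigma)G\le\frac12$, and
\begin{equation}\label{v}
4Q_0(1-Q_0)\ge2Q_0\ge\max\{2\sigma,G\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k=\min\{d,\lfloor1/\sigma\rfloor\}$, $x=\sum_{i\le k}g_i$ and $y^2=\sigma^{-1}\sum_{i>k}g_i^2$, with $y=0$ if $k=d$.

We begin with the upper bound for an even state $\rho$. Let $\Lambda^{(i)}$ be the map obtained by setting $g_1,\dots,g_i$ to zero. Its adjoint factorizes over the modes. Let $n$ be the number operator of mode $i$, and $\ffi',\ffi''$ its two fields. An even self-adjoint $X$ with $\|X\|\le1$ decomposes as
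\[
X=nX'+(1-n)X''+\sqrt{-1}\,(\ffi'Y'+\ffi''Y''),
\]
where $X',X''$ are even, $Y',Y''$ are odd, and all four are self-adjoint and involve only the other modes. Averaging over the automorphisms that change the sign of $\ffi'$ or $\ffi''$ shows that all four have norm at most $1$. Now
\[
(\Lambda^{(i-1)}-\Lambda^{(i)})^*X=g_i(n-\sigma)\Lambda^{(i)*}(X'-X'')+\sqrt{-1}\,g_i^{1/2}\big(\ffi'\Lambda^{(i)*}Y'+\ffi''\Lambda^{(i)*}Y''\big).
\]
The contraction defining $\Lambda^{(i)}$ has norm at most $g_i^{1/2}$. By Lemma \ref{odd}, the right side has norm at most $(2+2\sqrt2)g_i$. Hence $\|\Lambda\rho-\Lambda^{(k)}\rho\|_1\le5x$.

If $k=d$, then $\Lambda^{(k)}\rho=\omega_\sigma$. Otherwise apply Lemma \ref{L2} to $\Lambda^{(k)}$, once with $\rho$ and once with the invariant state $\omega_\sigma$. For this map $\tr F^2\le y^2/2$ by (\ref{v}). Altogether
\[
D_e\le\tfrac52x+(e^{y^2/2}-1)^{1/2},
\]
and since $D_e\le1$ we get $D_e\le C\min\{1,x+y\}$.

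For the lower bound, Lemma \ref{qf} ii) gives $T\ge c\min\{1,\sum g_ih_i\}$ whenever $0\le h_i\le1$ and $\sigma\sum h_i^2\le1$. The choice $h_i=1_{i\le k}$ yields $T\ge c\min\{1,x\}$. Suppose $y>0$. If $g_{k+1}\le\sigma y$, the choice $h_i=1_{i>k}\,g_i/(\sigma y)$ yields $T\ge c\min\{1,y\}$. If not, then $y<g_{k+1}/\sigma\le2kg_{k+1}\le2x$. This proves the first assertion.

Finally, the even part of a state is a state. So Lemma \ref{odd} gives $\|A\|/2\le D\le D_e+\|A\|$.
\end{proof}

The first equivalence of the theorem cannot be replaced by an equality.

\begin{prop}\label{counter}
Let $0<\sigma_*<1/2$, $d=3$ and $\sin^4\alpha=\sigma_*$, and let $W$ be the cyclic shift. Then $D_e(2)>T(2)$.
\end{prop}
\begin{proof}
Here $G={\rm diag}(1,g,g)$ with $(1-g)^2=\sigma$. Fill the first mode. Let $\rho'$ be the final state of the other two, and $\omega'$ their equilibrium state. Then
\[
\delta(\rho_2,\omega_\sigma)=1-\sigma+\tr(\rho'-\sigma\omega')_-.
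\]
If these two modes are initially full, then $\rho'=(g\omega_1+(1-g)\omega_\sigma)^{\otimes2}\ge\sigma\omega'$, so $T(2)=1-\sigma$. If they start in $(|00\rangle+|11\rangle)/\sqrt2$, the block of $\rho'-\sigma\omega'$ on the span of $|00\rangle,|11\rangle$ is
\[
\frac g2\begin{pmatrix}1+m&1\\1&1-m\end{pmatrix},\qquad m=(1-g)(1-2\sigma)>0.
\]
Its determinant is negative, so the distance exceeds $1-\sigma$.
\end{proof}

\section{The Limit Profile}\label{secprof}

The advantage of paired states seen in Proposition \ref{counter} vanishes once $\|M^t\|$ is small, even if the many-body state is still far from equilibrium.

\begin{thm}\label{profile}
For every $\eta>0$ there is $\eta'>0$ such that, for all $d,W,\alpha,t$ and all $\Sigma=\sigma\in[0,1]$,
\[
\|M^t\|\le\eta'\quad\Longrightarrow\quad T(t)\le D(t)\le T(t)+\eta .
\]
Moreover, for fixed $\sigma$, as $\|M^t\|\to0$ and uniformly in the other parameters,
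\[
D(t)=o(1)+\begin{cases}\erf\Big(\sqrt{\dfrac{1-\sigma_*}{8\sigma_*}}\ \|M^t\|_4^2\Big)&\text{if }0<\sigma<1,\\[3mm]
1-\exp(-\|M^t\|_2^2)&\text{if }\sigma\in\{0,1\}.\end{cases}
\]
\end{thm}

\begin{rems}
i) The proofs of Theorems \ref{main} and \ref{profile} apply to any contraction $A$ in place of $M^t$. With $\sigma=1/2$ and $A$ scalar, they cover the gain/loss model of \cite{Ve}. Its worst-case profile over all initial states is thus that of the random walk on the hypercube \cite{DGM}.\\
ii) The proof uses compactness and gives no rate for $\eta'$. We also leave open whether $D_e=T$ exactly for the three densities $0,\frac12,1$ not covered by Proposition \ref{counter}.
\end{rems}

The proof needs two lemmas. The first reduces the problem to quasifree initial states, which may have pairing.

\begin{lem}\label{mix}
Let $\Theta,\eta>0$. Suppose that $\kappa_1\ge\dots\ge\kappa_{2d}>0$, that $\frac12\sum\kappa_a^2\le\Theta$, and that $\kappa_1$ is small enough in terms of $\Theta$ and $\eta$ only. Then for every even state $\rho$ there is a convex combination $\rho'$ of quasifree states with $\sum_I\kappa_I|(\rho-\rho')(\ffi_I)|^2\le\eta$.
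\end{lem}
\begin{proof}
By (\ref{LB}) with weights $2\kappa_a$, the terms with $|I|>n$ contribute at most $4\cdot2^{-n}e^{4\Theta}$. So we fix $n$ and consider only polynomials $X=\sum_{|I|\le n}x_I\ffi_I$, with the norm $|X|^2=\sum|x_I|^2/\kappa_I$. In this proof constants depend on $n$ and $\Theta$, and $\kappa=\kappa_1\le1$. By (\ref{LB}), $\|X\|\le C|X|$ for even $X$.

\emph{Step 1: two operator estimates.} Define $\partial_I\ffi_{I'}=\ffi_I^*\ffi_{I'}$ if $I\subset I'$, and $0$ otherwise, and write $\partial_b=\partial_{\{b\}}$. Then
\begin{equation}\label{der}
\sum_{|I|=j}|\partial_IX|^2\le C\kappa^j|X|^2,
\end{equation}
and $\kappa$ may be replaced by $\kappa_a$ if $X$ involves only the $\ffi_b$ with $b>a$. By inclusion--exclusion,
\begin{equation}\label{id}
\sum_I(-1)^{|I|}(\partial_IX)^*\partial_IY=\sum_{I'\cap I''=\emptyset}(x_{I'}\ffi_{I'})^*\,y_{I''}\ffi_{I''}.
\end{equation}
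If $X$ is self-adjoint, so is each $x_I\ffi_I$. Disjoint odd monomials anticommute, so the right side vanishes when $X=Y$ is odd and self-adjoint. For such $Y$,
\begin{equation}\label{poin}
Y^2\le\sum_{|I|\ \rm odd}(\partial_IY)^*\partial_IY .
\end{equation}
These $\partial_IY$ are even, so $\|X\|\le C|X|$ holds for both parities. Disjoint even monomials commute, so the right side of (\ref{id}) is symmetric in $X,Y$ when both are even and self-adjoint. In that case
\begin{equation}\label{comm}
\|[X,Y]\|\le2\sum_{I\ne\emptyset}\|\partial_IX\|\|\partial_IY\|\le C\kappa|X||Y|.
\end{equation}

\emph{Step 2: an extremal state has small fluctuations.} Let $\cX$ be the real Hilbert space of even self-adjoint polynomials of degree at most $n$, with norm $|\cdot|$. Every state defines a vector of norm at most $C$ in its dual. Let ${\rm dist}(\rho)$ be the distance, in this dual, from $\rho$ to the convex hull of the quasifree states. Let $\rho$ maximize $\Phi(\rho)={\rm dist}(\rho)+\kappa^{1/2}|\rho|^2$ over all states. It suffices to prove ${\rm dist}(\rho)\le C\kappa^{1/8}$ for this state, since then ${\rm dist}\le\Phi(\rho)\le C\kappa^{1/8}$ everywhere.

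Take $X\in\cX$ with $\rho(X)=0$ and $|X|=c$, where $c$ is so small that $\|X\|\le\pi/4$. Let $L_\pm=(\cos X\pm\sin X)/\sqrt2$, and write $L_\pm\rho L_\pm=p_\pm\rho_\pm$ with states $\rho_\pm$ and $p_++p_-=1$. The average
\[
\bar\rho=p_+\rho_++p_-\rho_-=\tfrac12(e^{iX}\rho e^{-iX}+e^{-iX}\rho e^{iX})
\]
satisfies $\bar\rho(X)=0$, and $|\bar\rho-\rho|\le C\kappa$ by (\ref{comm}). Since ${\rm dist}$ is convex,
\[
\Phi(\rho)\ge\sum_\pm p_\pm\Phi(\rho_\pm)\ge\Phi(\bar\rho)+\kappa^{1/2}\sum_\pm p_\pm|\rho_\pm-\bar\rho|^2
\ge\Phi(\rho)-C\kappa+c^{-2}\kappa^{1/2}\big(p_+\rho_+(X)\big)^2 .
\]
But $p_+\rho_+(X)=\frac12\rho(X\sin2X)\ge\frac2\pi\rho(X^2)$. After centering and scaling, we obtain
\begin{equation}\label{var}
\Var_\rho(X)\le C\kappa^{1/4}|X|^2\qquad\text{for all }X\in\cX .
\end{equation}

\emph{Step 3: Wick's rule.} Let $\gamma$ be the quasifree state with the two-point function of $\rho$, and let $X\in\cX$ be homogeneous of degree $2k\ge2$. Sorting monomials by their least index, write $X=\sum_ai\ffi_aY_a$, where $Y_a$ is odd, self-adjoint, and involves only the $\ffi_b$ with $b>a$. Since $\sum|Y_a|^2/\kappa_a=|X|^2$, the Cauchy--Schwarz inequality gives
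\begin{equation}\label{cs}
\sum_a\kappa_a^{1/2}|Y_a|\le(2\Theta)^{1/2}|X|.
\end{equation}
Note that $\partial_bY_a=\frac12\{\ffi_b,Y_a\}\in\cX$. Put $\tilde Y_a=Y_a-\sum_b\rho(\partial_bY_a)\ffi_b$. By (\ref{poin}), (\ref{der}) and (\ref{var}),
\[
\rho(\tilde Y_a^2)\le\sum_b\Var_\rho(\partial_bY_a)+C\kappa_a^3|Y_a|^2\le C\kappa^{1/4}\kappa_a|Y_a|^2 .
\]
Let $X'=\sum_{a<b}\rho(i\ffi_a\ffi_b)\,\partial_bY_a$, which is homogeneous of degree $2k-2$. Wick's rule says that $\gamma(X)=\gamma(X')$, whereas by (\ref{cs})
\[
|\rho(X)-\rho(X')|=\Big|\sum_a\rho(i\ffi_a\tilde Y_a)\Big|\le\sum_a\rho(\tilde Y_a^2)^{1/2}\le C\kappa^{1/8}|X|.
\]
We have $\sum_{b>a}\rho(i\ffi_a\ffi_b)^2\le1$, because $\|\ffi(f)\|=\|f\|$. So (\ref{der}) and (\ref{cs}) give $|X'|\le C|X|$. By induction on $k$, $|(\rho-\gamma)(X)|\le C\kappa^{1/8}|X|$. Summing over the degrees, ${\rm dist}(\rho)\le C\kappa^{1/8}$.
\end{proof}

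In the limit, the pairing will produce a bosonic mode, which the second lemma controls. Let $\cN_\theta$ be the normal law of mean $\theta$ and variance $1$. Put
\[
\cE(\theta)=\delta(\cN_\theta,\cN_0)=\erf(\theta/\sqrt8)=1-\int_\theta^\infty e^{-u^2/8}\frac{du}{\sqrt{2\pi}},
\]
and let $\Ent(\varrho|\mu)=\tr\varrho(\ln\varrho-\ln\mu)$ be the relative entropy.

\begin{lem}\label{gauss}
Let $\mu,\nu,\varrho$ be density matrices on a separable Hilbert space, and suppose $V=4(\Ent(\varrho|\mu)+\Ent(\varrho|\nu))<\infty$. Then for $\theta>0$,
\[
\delta(\cN_\theta\otimes\mu,\ \cN_0\otimes\nu)\le\cE\big(\theta+V/(2\theta)\big).
\]
\end{lem}
\begin{proof}
Relative entropy decreases under channels. By approximation we may therefore assume that the dimension is finite and that $\mu,\nu$ are faithful. Let $m(X,Y)=\frac12(\tr X+\tr Y-\|X-Y\|_1)$. The function $\lambda\mapsto m(\mu,\lambda\nu)$ is concave, equal to $\lambda$ near $0$ and to $1$ near infinity. By homogeneity there is thus a positive measure $\pi$ on the real line such that
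\[
m(x\mu,y\nu)=\int\min\{xe^{\ell/2},ye^{-\ell/2}\}\,d\pi(\ell)\quad(x,y>0),\qquad\int e^{\pm\ell/2}d\pi(\ell)=1 .
\]
Write its total mass as $e^{-V'/8}$, with $V'\ge0$. We first show that $V'\le V$.

Frenkel's formula \cite[Theorem 6]{F}, in the form given in \cite[Section 2]{HT}, states that for states in finite dimension
\[
\Ent(\varrho|\mu)=\int_1^\infty\big(\lambda^{-1}\tr(\varrho-\lambda\mu)_++\lambda^{-2}\tr(\mu-\lambda\varrho)_+\big)d\lambda .
\]
Since $\tr(X-Y)_+=\tr X-m(X,Y)$, a change of variables gives, for $\beta>0$,
\[
\int_0^\infty\big(m(\beta\varrho,\lambda\mu)-\beta1_{\lambda>1}\big)\frac{d\lambda}\lambda=\beta\big(1-\ln\beta-\Ent(\varrho|\mu)\big).
\]
By the triangle inequality, $m(\lambda\mu,\lambda^{-1}\nu)\ge m(\beta\varrho,\lambda\mu)+m(\beta\varrho,\lambda^{-1}\nu)-\beta$. Integrating against $d\lambda/\lambda$ yields $2e^{-V'/8}\ge\beta(2-2\ln\beta-V/4)$. The choice $\beta=e^{-V/8}$ gives $V'\le V$.

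Let $\ell_0^2$ be the second moment of the probability measure $e^{V'/8}\pi$. By Jensen's inequality, $\cosh(\ell_0/2)\le e^{V'/8}$. Since $\ln\cosh y\ge\sqrt{1+y^2}-1$, we get $\ell_0^2\le V'+V'^2/16$. Differentiation in $\theta$ shows that
\[
\int\min\{e^{\ell/2}d\cN_\theta,\ e^{-\ell/2}d\cN_0\}=\int_\theta^\infty e^{-u^2/8-\ell^2/(2u^2)}\frac{du}{\sqrt{2\pi}} .
\]
Integrate in $\ell$, use Jensen's inequality again, and put $w(u)=u+V'/(2u)$. This gives
\[
1-\delta(\cN_\theta\otimes\mu,\cN_0\otimes\nu)\ge\int_\theta^\infty e^{-w(u)^2/8}\,e^{-V'/(2u^2)}\frac{du}{\sqrt{2\pi}} .
\]
As $e^{-V'/(2u^2)}\ge w'(u)$, the right side is at least $1-\cE(w(\theta))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{profile}]
Consider any sequence of parameters with $\|G\|\to0$. It suffices to show that $D-T\to0$ along a subsequence, and we extract subsequences freely. By continuity we may assume $\sigma>0$ and $G>0$.

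With $p_i=\sigma+(1-\sigma)g_i$, the usual Hellinger bound and (\ref{v}) give
\[
1-T\le\exp\Big(-\frac12\sum_i(\sqrt{p_i}-\sqrt\sigma)^2\Big)\le\exp\Big(-\sum_i\frac{g_i^2}{16(2\sigma+g_i)}\Big)\le e^{-\tr F^2/32}.
\]
So we may assume that $\tr F^2$ is bounded. Since $F\ge G$, so is $\|G\|_2$. Also $F^2\le G$ by (\ref{v}), so $\kappa_1\to0$. By Lemma \ref{odd}, Lemma \ref{mix}, (\ref{KMS}) and convexity, it remains to prove
\begin{equation}\label{goal}
\delta(\mu,\omega_\sigma)\le T+o(1),\qquad\mu=\Lambda\gamma,
\end{equation}
for an arbitrary sequence of quasifree states $\gamma=(Q,Z)$. The state $\mu$ is quasifree, with density $q=\sigma+y$ and pairing $z$, where
\[
y=A(Q-\sigma)A,\qquad z=AZA .
\]
From $g_ig_j\le(g_i^2+g_j^2)/2$ and (\ref{gen}) we obtain
\begin{equation}\label{yz}
\|y\|_2^2\le\tr G^2(Q-\sigma)^2,\qquad\|z\|_2^2\le\tr G^2Q(1-Q).
\end{equation}

\emph{Case 1: $\sigma\to0$.} Then $\|Q_0\|\to0$, hence $\|G\|_2\to0$ and $\|z\|_2\to0$. Also $\|q\|\to0$. The matrix (\ref{gen}) of $\mu$ is $XX^*$, with
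\[
X=\begin{pmatrix}(q-z(1-\bar q)^{-1}z^*)^{1/2}&z(1-\bar q)^{-1/2}\\0&(1-\bar q)^{1/2}\end{pmatrix}.
\]
Positive matrices satisfy $\|H^{1/2}-H'^{1/2}\|_2^2\le\|H-H'\|_1$, see \cite{PS}. So Lemma \ref{qf} i) gives $\delta(\mu,\omega_q)\le C\|z\|_2$. Let $q'=\sigma+(1-\sigma)AQA$. Then $\|q-q'\|_2\le\sigma\|G\|_2$, and $\delta(\omega_q,\omega_{q'})\to0$ by (\ref{lip}) with $\epsilon=\sigma$. As $AQA\le G$, the eigenvalues of $q'$ are $\sigma+(1-\sigma)g_i'$ with $0\le g'_i\le g_i$. In the two laws defining $T$, resample the $i$th coordinate from ${\rm Ber}(\sigma)$ with probability $1-g_i'/g_i$. This shows that $\delta(\omega_{q'},\omega_\sigma)\le T$, and proves (\ref{goal}).

\emph{The Gaussian limit.} From now on $\sigma$ has a positive limit, and in limiting quantities $\sigma$ denotes that limit. Put $\omega=\omega_\sigma$, $x=1-\sigma$, $v=\sigma(1-\sigma)$ and $r=(1-\sigma)/\sigma$. We may assume that
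\[
v^{-1/2}\|y\|_2\to\theta_1,\qquad v^{-1/2}\|z\|_2\to\theta_2,\qquad xv^{-1/2}\|G\|_2\to\theta .
\]
For $p\in[0,1]$ we have $x^2-(p-\sigma)^2=(1-p)(1+p-2\sigma)\ge2xp(1-p)$. Hence (\ref{yz}) gives
\begin{equation}\label{constr}
\theta_1^2+2x\,\theta_2^2\le\theta^2,\qquad\theta_2^2\le\theta^2/(4x^2).
\end{equation}

The matrices (\ref{gen}) of $\mu$ and $\omega$ differ by $E=\left(\begin{smallmatrix}y&z\\z^*&-\bar y\end{smallmatrix}\right)$, where $\|E\|\to0$ and $\|E\|_2=O(1)$. A faithful quasifree density matrix is proportional to the exponential of the quadratic operator with matrix $\ln(R/(1-R))$. Up to scalars, such exponentials multiply as their one-particle matrices do. Therefore
\[
L:=\omega^{-1/2}\mu\,\omega^{-1/2}=e^X/\omega(e^X),
\]
where $X$ is the self-adjoint quadratic operator, centered in $\omega$, whose matrix is
\[
\ln\Big[\Big(\frac{R_\omega}{1-R_\omega}\Big)^{-1/2}\frac{R_\omega+E}{1-R_\omega-E}\Big(\frac{R_\omega}{1-R_\omega}\Big)^{-1/2}\Big]=\frac Ev+O(\|E\|\|E\|_2).
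\]
The error is in Hilbert--Schmidt norm, and we used $R_\omega(1-R_\omega)=v$. The term $E/v$ corresponds to $\xi+\Pi+\Pi^*$, with
\[
\xi=v^{-1}\sum_{i,j}y_{ij}(a_i^*a_j-\sigma\delta_{ij}),\qquad\Pi^*=v^{-1}\sum_{i<j}z_{ij}a_i^*a_j^* .
\]
Expand the mixed $\omega$-moments of these operators by Wick's rule. A connected diagram with $k\ge3$ vertices is a trace of size $O(\|E\|^{k-2}\|E\|_2^2)\to0$. Diagrams containing the error term also tend to $0$. So only pairings of $\xi,\Pi,\Pi^*$ survive, and the non-zero ones are
\[
\omega(\xi^2)\to\theta_1^2,\qquad\omega(\Pi\Pi^*)\to r\theta_2^2/2,\qquad\omega(\Pi^*\Pi)\to\theta_2^2/(2r).
\]
The same expansion bounds the $k$th cumulant of $X$ by $C_\sigma^k\,k!\,\|E\|^{k-2}\|E\|_2^2$, so $\omega(e^{sX})$ stays bounded for each real $s$. Thus $X$ is asymptotically normal, $L$ is uniformly integrable, and
\begin{equation}\label{rld}
\delta(\mu,\omega)=\tfrac12\|\omega^{1/2}(L-1)\omega^{1/2}\|_1\le\tfrac12\omega(|L-1|)\longrightarrow\cE\Big(\sqrt{\theta_1^2+\tfrac12(r+r^{-1})\theta_2^2}\Big).
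\end{equation}
For $\gamma=\omega_1$ we have $\theta_1=\theta$ and $\theta_2=0$, and the inequality is an equality because $L$ commutes with $\omega$. Hence $T\to\cE(\theta)$.

\emph{Case 2: $x\le1/\sqrt2$ or $\theta_2=0$.} The inequality $\frac12(r+r^{-1})\le2x$ is equivalent to $(2x-1)(2x^2-1)\le0$. So (\ref{goal}) follows from (\ref{rld}) and (\ref{constr}).

\emph{Case 3: $1/\sqrt2<x<1$ and $\theta_2>0$.} Now $r>1+\sqrt2$. Let $\fb$ be a bosonic annihilation operator, let $\varrho_0=(1-r^{-2})\,r^{-2\fb^*\fb}$, and let $\lambda^2=(r-r^{-1})\theta_2^2/2$. The limiting moments of $(\xi,\Pi)$ are those of $(\xi_\infty,\lambda\fb)$, where $\fb$ is in the state $\varrho_0$ and $\xi_\infty$ is an independent centered normal variable of variance $\theta_1^2$.

Choose $0\le Y\le1$ with $\delta(\mu,\omega)=(\mu-\omega)(Y)$. This equals $\psi(L-1)$, where $\psi=\tr(\omega^{1/2}Y\omega^{1/2}\,\cdot\,)$ satisfies $0\le\psi\le\omega$. Along a subsequence, $\psi$ converges on every polynomial in $\xi,\Pi,\Pi^*$. The limit $\psi_\infty$ is positive and dominated by the limit of $\omega$. So for polynomials $f,f'$,
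\[
\psi_\infty(f^*f')=\langle f\varrho_0^{1/2}|Y'f'\varrho_0^{1/2}\rangle
\]
with an operator $0\le Y'\le1$ on the space of square integrable functions of $\xi_\infty$ with Hilbert--Schmidt values. The vectors $f\varrho_0^{1/2}$ are dense in this space. They are analytic for left multiplication by $\xi_\infty$, $\fb+\fb^*$ and $i(\fb-\fb^*)$, and on them $Y'$ commutes weakly with these operators. Hence $Y'$ commutes with the unitary groups they generate, so it is right multiplication by some $0\le Y_\infty(\xi_\infty)\le1$. That is,
\[
\psi_\infty(f)=\mathbb E\,\tr\big(Y_\infty\,\varrho_0^{1/2}f\varrho_0^{1/2}\big).
\]
The bounds on exponential moments allow us to pass to the limit in the power series of $e^X$. The normalized weight $e^{\xi_\infty}$ shifts $\xi_\infty$ by $\theta_1$ standard deviations. Moreover,
\[
\varrho_0^{1/2}e^{\lambda(\fb+\fb^*)}\varrho_0^{1/2}\ \propto\ e^{\lambda\fb^*/r}\varrho_0\,e^{\lambda\fb/r}\ \propto\ \varrho_\zeta,\qquad\zeta=\lambda/(r-r^{-1}),
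\]
where $\varrho_\zeta$ is $\varrho_0$ with $\fb$ replaced by $\fb-\zeta$. We conclude that
\[
\lim\delta(\mu,\omega)\le\delta(\cN_{\theta'}\otimes\varrho_\zeta,\ \cN_0\otimes\varrho_0)
\]
for $\theta'=\theta_1$. The right side increases with $\theta'$, since a larger shift can be reduced by adding noise and rescaling. We take $\theta'=\max\{\theta_1,\theta/2\}$.

Since $\Ent(\varrho_\zeta|\varrho_{\zeta'})=2(\zeta-\zeta')^2\ln r$, Lemma \ref{gauss} applies with $\varrho=\varrho_{\zeta/2}$ and
\[
V=4\zeta^2\ln r=\frac{\ln r}{\sinh\ln r}\,\theta_2^2\le\ln(1+\sqrt2)\,\theta_2^2\le0.9\,\theta_2^2 .
\]
It yields (\ref{goal}) provided $V\le2\theta'(\theta-\theta')$, which we check using (\ref{constr}). If $\theta_1\le\theta/2$, then $V\le\theta_2^2\le\theta^2/2$, as required. If $\theta_1>\theta/2$, then
\[
V\le\frac{0.9}{\sqrt2}(\theta+\theta_1)(\theta-\theta_1)\le\frac{2.7}{\sqrt2}\,\theta_1(\theta-\theta_1)\le2\theta_1(\theta-\theta_1).
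\]
This proves the first assertion.

For fixed $\sigma\in(0,\frac12]$, we have seen that $T\to\cE(\theta)$ if $\|G\|_2=\|M^t\|_4^2$ converges, and that $T\to1$ if it tends to infinity. For $\sigma=0$, $T=1-\prod_i(1-g_i)=1-e^{-\tr G}+o(1)$. This gives the second assertion.
\end{proof}

\section{Correlations in the Reservoir}\label{seccorr}

We return to a general translation invariant $\Sigma$. Part of the next theorem uses the hypothesis
\begin{equation}\label{H}
\epsilon\le\Sigma\le1-\epsilon\ \text{ for some }\epsilon>0,\qquad h_\Sigma^2:=\sum_{k\ge1}k|\sigma(k)|^2<\infty .
\end{equation}

\begin{thm}\label{corr}
Assume $M^t\to0$. For every $\Sigma$, with universal constants,
\begin{equation}\label{allS}
c\min\{1,\|M^t\|+\|M^t\|_4^2\}\le D(t)\le C\|M^t\|_2,\qquad D(t)\ge1-32\,\|M^t\|_4^{-4}.
\end{equation}
Under (\ref{H}) the first lower bound is sharp: $D(t)\le C'(\|M^t\|+\|M^t\|_4^2)$, where $C'$ depends only on $\epsilon$ and $h_\Sigma$.
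\end{thm}

\begin{rem}
The bounds (\ref{allS}) apply to a Fermi sea, whose correlations are not summable. Without (\ref{H}), we do not determine the exact order of $D(t)$ for non-scalar $\Sigma$. Theorem \ref{main} with $\sigma=1$ shows that the last assertion fails if $\epsilon=0$ is allowed.
\end{rem}

\begin{proof}
Let $A,B$ be as in Lemma \ref{red}, $G=AA^*$ and $\Delta=J^*\Sigma J$. The empty and full samples evolve to $\omega_B$ and $\omega_{B+G}$. Lemma \ref{qf} ii) with $h=G/\|G\|_2$, together with Lemma \ref{odd}, gives the first lower bound. One of the densities $Q\in\{B,B+G\}$ satisfies $\|Q-\Delta\|_2\ge\|G\|_2/2$. The observable $d\Gamma(Q-\Delta)/\|Q-\Delta\|_2$ has variance at most $1$ in $\omega_Q$ and in $\omega_\Delta$, and its means differ by $\|Q-\Delta\|_2$. Chebyshev's inequality gives the second lower bound.

For the upper bound, choose orthonormal families and angles $\vartheta_i\in[0,\pi/2]$ with $A^*f_i=\sin\vartheta_i\,u_i$ and $J_tf_i=\cos\vartheta_i\,w_i$. The isometry $J_t\oplus A^*$ is obtained from $f_i\mapsto w_i$ by the rotation implemented by $e^{X-X^*}$, where $X=\sum_i\vartheta_ia^*(u_i)b(w_i)$. Two-point matrices are contractions, so for every $\rho$
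\[
(\omega_\Sigma\otimes\rho)(X^*X)=\sum_{i,j}\vartheta_i\vartheta_j\,\rho\big(a(u_i)a^*(u_j)\big)\,\omega_\Sigma\big(b^*(w_i)b(w_j)\big)\le\sum_i\vartheta_i^2 ,
\]
and likewise for $XX^*$. Hence $\rho_t$ is within $\pi\|A\|_2$ of a state that does not depend on $\rho$. For $\rho=\omega_{1/2}$, Lemma \ref{qf} i) applied to $J_t\oplus A^*$ and $J\oplus0$ gives $\delta(\rho_t,\omega_\Delta)\le C\|A\|_2$, because
\begin{equation}\label{J}
J=J_t+S^tJA^* .
\end{equation}
This proves (\ref{allS}).

Under (\ref{H}) we have $\epsilon\le Q_0\le1-\epsilon$, so $\tr F^2\le\|A\|_4^4/(2\epsilon)$. Lemmas \ref{L2} and \ref{odd} give $\delta(\rho_t,\omega_{Q_0})\le C\epsilon^{-1/2}(\|A\|_4^2+\|A\|)$. By (\ref{J}),
\[
\Delta-Q_0=A(\Delta-\tfrac12)A^*+J_t^*\Sigma S^tJA^*+(J_t^*\Sigma S^tJA^*)^* .
\]
The range of $J_t$ is supported on the sites $j>-t$, and that of $S^tJ$ on the sites $j\le-t$. The corresponding block of $\Sigma$ has Hilbert--Schmidt norm $h_\Sigma$. So $\|\Delta-Q_0\|_2\le\|A\|_4^2+2h_\Sigma\|A\|$, and (\ref{lip}) concludes the proof.
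\end{proof}

\subsection{Application to Quantum Walks}

The preceding results reduce the thermalization time of any walk for which $e_0$ is cyclic to a one-particle computation. For $\eta\in(0,1)$ and $p\in\{4,\infty\}$, let
\[
\tmix(\eta)=\min\{t:D(s)\le\eta\text{ for all }s\ge t\},\qquad t_p=\min\{t:\|M^t\|_p\le1/2\}.
\]
A sequence of samples has \emph{cutoff} if $\tmix(\eta)/\tmix(\eta')\to1$ for all $\eta,\eta'\in(0,1)$.

\begin{cor}\label{cutoff}
Let $e_0$ be cyclic for $W$, let $0<|\cos\alpha|<1$, and put $\lambda=-\ln|\cos\alpha|$.\\
i) For every $\Sigma$ and $W$, $\ \tmix(\eta)\ge\dfrac d{4\lambda}\ln\dfrac{(1-\eta)d}{32}$.\\
ii) Under (\ref{H}), $|\tmix(\eta)-t_4|\le C't_\infty$, where $C'$ depends only on $\eta$, $\epsilon$ and $h_\Sigma$. For a fixed reservoir there is thus cutoff at time $t_4$ whenever $t_4/t_\infty\to\infty$.\\
iii) Let $W$ be the cyclic shift, fix $\alpha$ and a reservoir satisfying (\ref{H}), and let $d\to\infty$. Then
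\[
\tmix(\eta)=\frac{d\ln d}{4\lambda}+O(d).
\]
If moreover $\Sigma=\sigma$, then uniformly in $t=md+j$ with $m\ge0$ and $0\le j<d$,
\[
D(t)=\erf\Big(\cos^{2m}(\alpha)\sqrt{\frac{1-\sigma_*}{8\sigma_*}\,\big(d-j+j\cos^4\alpha\big)}\Big)+o(1).
\]
\end{cor}
\begin{proof}
i) Since $|\det M|=e^{-\lambda}$, the arithmetic-geometric mean inequality gives $\|M^t\|_4^4\ge de^{-4\lambda t/d}$. Insert this in the last bound of (\ref{allS}).

ii) We have $\|M^{s+kt_\infty}\|_4\le2^{-k}\|M^s\|_4$. Hence $\|M^s\|\le\|M^s\|_4\le2^{-k-1}$ for $s\ge t_4+kt_\infty$, and $\|M^s\|_4>2^{k-1}$ for $0\le s<t_4-kt_\infty$. Apply Theorem \ref{corr} with $k$ large enough.

iii) The matrix $M^{md+j}$ has $j$ singular values equal to $|\cos\alpha|^{m+1}$ and $d-j$ equal to $|\cos\alpha|^m$. So $t_\infty=O(d)$ and $t_4=d\ln d/(4\lambda)+O(d)$, and ii) applies. The formula for $D(t)$ follows from Theorem \ref{profile} when $m\to\infty$. For bounded $m$ both sides tend to $1$, by (\ref{allS}).
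\end{proof}

For $\sigma\in\{0,1\}$, Theorem \ref{profile} shows in the same way that the shift has cutoff at time $d\ln d/(2\lambda)$. Filling or emptying the sample completely therefore takes twice as long as bringing it to any fixed intermediate density.

\end{document}
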